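\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Global convergence of iterative proportional Markovian fitting and the speed of Markovian fitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study iterative Markovian fitting (IMF) and iterative proportional Markovian fitting (IPMF), two projection algorithms for the Schr\"odinger bridge. The convergence of IPMF has been proved in Gaussian cases and for bounded supports, and conjectured in general. We prove the conjecture for all marginals with finite second moments and every noise level $\eps>0$, in discrete and in continuous time. For IMF we obtain an error bound that is uniform in the initial coupling. It is geometric for bounded supports and polynomial for sub-Gaussian tails, and in the latter case no faster type of decay holds in general. Finally, for $a$-strongly log-concave marginals, IMF contracts the relative entropy by a dimension-free factor when $a\eps>1$. When $a\eps<1$, continuous-time IMF can fail to be a contraction even for Gaussian marginals. The convergence proofs combine the Pythagorean theorem with data processing, following Hayashi's analysis of the em algorithm.
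\end{abstract}

\section{Introduction}
The Schr\"odinger bridge is the process closest to Brownian motion, in relative entropy, among those with given initial and final laws \cite{Leonard}. It is the dynamic form of entropic optimal transport and a standard tool in generative modeling \cite{Tang}. The classical way to compute it is iterative proportional fitting, or Sinkhorn's algorithm, whose convergence has been studied for decades \cite{Csiszar,Ruschendorf,Nutz,EL,DMJ}. Peluchetti \cite{Peluchetti} and Shi et al.\ \cite{Shi} introduced a different method, iterative Markovian fitting (IMF). It projects alternately onto Markov processes and onto mixtures of Brownian bridges. A discrete-time version appears in \cite{Gushchin}. These papers prove convergence under regularity assumptions.

Implementations of IMF fit a forward and a backward process in turn, and restart each from the prescribed marginal. Kholkin et al.\ \cite{Kholkin} observed that this inserts a proportional fitting step after each Markovian projection. They named the resulting algorithm iterative proportional Markovian fitting (IPMF). Unlike IMF, it can start from wrong marginals. They proved convergence in Gaussian cases and for bounded supports, and conjectured that it holds in general. The difficulty is that the two kinds of steps decrease different quantities. If $\pi^*$ is the solution, Markovian fitting decreases $D(\pi\|\pi^*)$, whereas proportional fitting decreases $D(\pi^*\|\pi)$.

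The speed of IMF is also only partly understood. Sokolov and Korotin \cite{SK} proved a geometric rate on finite state spaces. Gentiloni Silveri, Conforti and Durmus \cite{GCD} proved a contraction of relative entropy on $\R^d$ under log-concavity assumptions and for a sufficiently long time horizon. For Brownian motion, a long horizon is the same as a large noise level $\eps$. To our knowledge, it has remained open what happens for small $\eps$, which is the regime close to optimal transport.

Our approach comes from Hayashi's treatment of the em algorithm \cite{Hayashi}. There, a divergence is expanded in two ways by the Pythagorean theorem for an exponential family and a mixture family. Data processing turns the resulting identity into a recursion, which also tolerates inexact projections. The theorems of \cite{Hayashi} are finite-dimensional and do not apply here, but the scheme does. One Pythagorean identity shows that a Markovian projection gains the conditional mutual information of the endpoints given an intermediate position. A second one, combined with a comparison of weights as in Holley and Stroock \cite{HS}, bounds this gain from below by the divergence from the solution on a bounded region. The recursion so obtained is uniform in the initial coupling. This uniformity lets us treat the proportional steps as vanishing errors, so that no common Lyapunov function is needed.

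In this way we prove the conjecture on IPMF for arbitrary marginals with finite second moments (Theorem \ref{T:ipmf}). The marginals need not have densities, and the initial law need not have finite entropy. Our other assumptions serve to make the steps of the algorithm well defined. We also bound the error of IMF for every $\eps>0$ (Theorem \ref{T:imf}). We then show that a restriction on the horizon as in \cite{GCD} is necessary for contraction, and we find its exact threshold for Brownian motion (Theorem \ref{T:thr}). Finally, we show that IMF may need a number of iterations exponential in $1/\eps$ (Theorem \ref{T:slow}).

Section \ref{S2} collects facts on divergences and on the Schr\"odinger bridge. Section \ref{S3} defines the algorithms and analyzes one step. Section \ref{S4} gives the convergence theorems, and Section \ref{S5} gives the threshold and the lower bound. The longer proofs are in the appendices.

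\section{Divergence and Schr\"odinger bridge}\label{S2}
\subsection{Basic properties of divergence}
For probability measures we write $\|\alpha-\beta\|:=\sup_A|\alpha(A)-\beta(A)|$. For finite measures $\lambda\ll\lambda'$ with density $r$, we set
\[
D(\lambda\|\lambda'):=\int(r\log r-r+1)\,d\lambda',
\]
and $D:=\infty$ if $\lambda\not\ll\lambda'$. The integrand is nonnegative. Hence every function $0\le w\le1$ satisfies
\begin{equation}\label{weight}
D(w\lambda\|w\lambda')\le D(\lambda\|\lambda').
\end{equation}
For probability measures $P,Q$ and an event $A$, data processing gives
\begin{equation}\label{binary}
Q(A)\ge\exp\Big(-\frac{D(P\|Q)+\log2}{P(A)}\Big).
\end{equation}
We denote mutual information by $I$, differential entropy by $h$, and binary entropy by $h_2$, so that $h_2(\delta)\le\delta\log(e/\delta)$. Conditioning on a binary variable with law $(1-\delta,\delta)$ changes $I$ and $h$ by at most $h_2(\delta)$. The density of $N(0,t\,\mathrm{Id})$ on $\R^d$ is denoted by $g_t$.

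\subsection{Mixture family and exponential family}
Fix $\eps>0$ and put $k(x,y):=e^{-|x-y|^2/(2\eps)}$. For $(X,Y)\sim\pi$ on $\R^d\times\R^d$, define
\[
J(\pi):=I(X;Y)+\frac{\E|X-Y|^2}{2\eps},\qquad m_2(\pi):=\E(|X|^2+|Y|^2).
\]
The couplings of $\alpha$ and $\beta$ form a mixture family $\Pi(\alpha,\beta)$.

\begin{proposition}[\cite{Csiszar,Nutz}]\label{P:sb}
If $\alpha,\beta$ have finite second moments, then $J$ has a unique minimizer $\pi^*_{\alpha,\beta}$ on $\Pi(\alpha,\beta)$. It is the unique coupling of the form $e^{f_1(x)+f_2(y)}k(x,y)\,\alpha(dx)\beta(dy)$ with $f_1\in L^1(\alpha)$ and $f_2\in L^1(\beta)$.
\end{proposition}

It follows that every $\pi\in\Pi(\alpha,\beta)$ satisfies
\[
\Delta(\pi):=J(\pi)-J(\pi^*_{\alpha,\beta})=D(\pi\|\pi^*_{\alpha,\beta}).
\]
Let $Q_R:=\{(x,y):|x|\le R,\ |y|\le R\}$. Let $\mathcal E_R$ be the exponential family of measures $k\cdot(\lambda_1\otimes\lambda_2)$, where $\lambda_1,\lambda_2$ are finite measures on the ball of radius $R$.

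\begin{lemma}[Pythagorean theorem]\label{L:pyth}
If $\pi\in\Pi(\alpha,\beta)$ is carried by $Q_R$ and $\lambda\in\mathcal E_R$, then $D(\pi\|\lambda)\ge\Delta(\pi)$.
\end{lemma}
\begin{IEEEproof}
Assume that the left side is finite. As $\log k$ is bounded on $Q_R$, both $D(\alpha\|\lambda_1)$ and $D(\beta\|\lambda_2)$ are finite. By the chain rule, $D(\cdot\|\lambda)$ and $J$ differ by a finite constant on $\Pi(\alpha,\beta)$. Hence $D(\pi\|\lambda)=\Delta(\pi)+D(\pi^*_{\alpha,\beta}\|\lambda)$.
\end{IEEEproof}

We correct marginals by the shadow construction of Eckstein and Nutz \cite{EN}.

\begin{lemma}\label{L:round}
Let the laws of $X$ and $Y$ be within distance $\delta$ of $\alpha$ and $\beta$. By passing $X$ and $Y$ through independent kernels, one obtains $X'\sim\alpha$ and $Y'\sim\beta$ with $\Pr((X',Y')\ne(X,Y))\le2\delta$. If $\alpha\otimes\beta$ is carried by $Q_R$, this increases $J$ by at most $4\delta R^2/\eps$.
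\end{lemma}
\begin{IEEEproof}
Use the kernels of maximal couplings. The mutual information does not increase, and $|X'-Y'|\le2R$ on the exceptional event.
\end{IEEEproof}

\subsection{Divergence between diffusion processes}
\begin{proposition}[\cite{Follmer,Lehec}]\label{P:gir}
Let $P$ be the law of a process $dX_t=b_t\,dt+\sqrt\eps\,dW_t$ on $[s,u]$ with adapted drift $b$.

(i) Let $v_t(z)$ be continuous and locally Lipschitz in $z$. Let $Q$ be the law of the diffusion with drift $v$, the same noise and the same initial law, and assume that it does not explode. Then
\[
D(P\|Q)\le\frac1{2\eps}\E\int_s^u|b_t-v_t(X_t)|^2dt .
\]
The same bound holds, without the assumption on explosion, when both processes and the integral are stopped on leaving a ball.

(ii) If $P$ is a mixture of Brownian bridges starting at one point $x$, and $b$ is the drift in the filtration of the process, then $\frac1{2\eps}\E\int_s^u|b_t|^2dt$ equals the divergence of the law of $X_u$ from $N(x,\eps(u-s)\mathrm{Id})$.
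\end{proposition}

Part (i) is usually stated for $v=0$. The general case follows by data processing under the solution map of the equation with drift $v$.

\section{Markovian fitting}\label{S3}
\subsection{Markovian projection}
Let $P^\pi$ be the law of
\[
X_t=(1-t)X+tY+\sqrt\eps\,B_t,\qquad0\le t\le1,
\]
where $(X,Y)\sim\pi$ and $B$ is an independent standard Brownian bridge. Expectations without a subscript refer to $P^\pi$. We fix a time set $\T$ and define the Markovian projection $M=M^\pi$ as follows.

In \emph{discrete time}, $\T=\{0=t_0<t_1<\dots<t_{N+1}=1\}$ with $N\ge1$. Then $M^\pi$ is the Markov chain on $\T$ whose consecutive pairs have the same laws as under $P^\pi$.

In \emph{continuous time}, $\T=[0,1]$, and $\pi$ is required to have a finite first moment. In the filtration containing $(X,Y)$, the drift of $X_t$ is
\[
b_t:=\frac{Y-X_t}{1-t}=Y-X-\frac{\sqrt\eps B_t}{1-t}.
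\]
Put $v_t(z):=\E[b_t|X_t=z]$. With $w:=(1-t)x+ty$, we have
\begin{equation}\label{drift}
z+(1-t)v_t(z)=\frac{\int y\,g_{\eps t(1-t)}(z-w)\,d\pi}{\int g_{\eps t(1-t)}(z-w)\,d\pi}.
\end{equation}
Since $\E\int_0^1|b_t|dt<\infty$, the equation $dX_t=v_t(X_t)dt+\sqrt\eps\,dW_t$ has a weak solution on $[0,1]$ with the same one-time laws as $P^\pi$ \cite[Corollary 3.7]{BS}. By \eqref{drift}, $v$ is continuous and locally Lipschitz in $z$ for $0<t<1$. Thus the law $M^\pi$ of this solution is unique and is Markov at every interior time.

In both cases, $\Gamma\pi$ denotes the law of $(X_0,X_1)$ under $M^\pi$. It has the same marginals as $\pi$.

\begin{lemma}\label{L:flux}
In continuous time, let $\phi:\R^d\to[0,1]$ be smooth with bounded derivatives. For $0\le s<u\le1$,
\[
\E_M(\phi(X_u)-\phi(X_s))^2\le\int_s^u\E\big[2|\langle\nabla\phi,b_t\rangle|+\eps|\mathrm{tr}\nabla^2\phi|+\eps|\nabla\phi|^2\big]dt,
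\]
where the derivatives are evaluated at $X_t$.
\end{lemma}
\begin{IEEEproof}
It\^o's formula under $M$ gives the bound with $v_t(X_t)$ in place of $b_t$. That bound involves only one-time laws, so Jensen's inequality under $P^\pi$ completes the proof.
\end{IEEEproof}

\subsection{Description of the algorithms}
The target marginals $\mu,\nu$ satisfy the following condition throughout.
\begin{description}
\item[(A0)] $\mu$ and $\nu$ are probability measures on $\R^d$ with finite second moments.
\end{description}
We write $\pi^*:=\pi^*_{\mu,\nu}$ and $J^*:=J(\pi^*)$. The Schr\"odinger bridge is $P^{\pi^*}$. For $\pi\in\Pi(\mu,\nu)$, we write
\[
H(\pi):=D(\pi\|\pi^*)=J(\pi)-J^*.
\]
The map $\pi\mapsto P^\pi$ preserves divergence and total variation. It is therefore enough to describe the algorithms in terms of endpoint laws, as in Algorithms \ref{A:imf} and \ref{A:ipmf}.

\begin{algorithm}
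\caption{IMF}\label{A:imf}
\begin{algorithmic}
\STATE Take $\pi_0\in\Pi(\mu,\nu)$.
\FOR{$n=0,1,\dots$}
\STATE Set $\pi_{n+1}:=\Gamma\pi_n$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}
\caption{IPMF}\label{A:ipmf}
\begin{algorithmic}
\STATE Take a law $\pi_0$ on $\R^d\times\R^d$. Let $\mu_n,\nu_n$ denote the marginals of $\pi_n$.
\FOR{$n=0,1,\dots$}
\STATE {\bf Markovian step:} Compute $\Gamma\pi_n$.
\STATE {\bf Proportional step:} Set $\pi_{n+1}:=\frac{d\nu}{d\nu_n}(y)\,\Gamma\pi_n$ for even $n$, and $\pi_{n+1}:=\frac{d\mu}{d\mu_n}(x)\,\Gamma\pi_n$ for odd $n$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Evaluation of one Markovian step}
Fix $\tau\in\T\cap(0,1)$ and define
\[
G(\pi):=I(X;Y|X_\tau),\qquad\sigma^2:=\eps\tau(1-\tau).
\]
The next lemma is a form of the Pythagorean identity for the Markovian projection \cite{Shi,Gushchin}. Its additional properties (F3) and (F4) allow us to discard a small part of $\pi$, however singular that part is.

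\begin{lemma}\Label{L:F}\label{L:sur}
There are functionals $F_s\ge0$, $0<s\le1/4$, on laws with finite second moments, and a constant $C=C(d,\eps,\T)$, with the following properties.
\begin{description}
\item[(F1)] $J(\Gamma\pi)\le F_s(\pi)+C\sqrt s\,(1+m_2(\pi))$.
\item[(F2)] $F_s(\pi)+G(\pi)\le J(\pi)+Cs$.
\item[(F3)] $F_s(\pi)\le C(\log(1/s)+m_2(\pi))$.
\item[(F4)] $F_s((1-\delta)\pi^0+\delta\pi^1)\le(1-\delta)F_s(\pi^0)+\delta F_s(\pi^1)+h_2(\delta)$.
\end{description}
\end{lemma}
Appendix \ref{App:sur} contains the proof. Letting $s\to0$ in (F1) and (F2) gives
\begin{equation}\label{descent}
J(\Gamma\pi)+G(\pi)\le J(\pi).
\end{equation}

To bound the gain $G$ from below, define
\begin{equation}\label{cR}
\underline g(z):=\inf_{|w|\le R}g_{\sigma^2}(z-w),\qquad
c_R:=\int\underline g(z)\,dz\ge\exp\Big(-\frac{R\sqrt d}{\sigma}-\frac{R^2}{2\sigma^2}\Big).
\end{equation}
The inequality is Jensen's, since the infimum is attained at distance $|z|+R$. Also, $c_R\le1$.

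\begin{lemma}\label{L:gain}
If $\pi(Q_R)>0$, then $G(\pi)\ge c_R\,\pi(Q_R)\,\Delta(\pi(\cdot|Q_R))$.
\end{lemma}
\begin{IEEEproof}
Put $w:=(1-\tau)x+\tau y$ and $\lambda_z:=g_{\sigma^2}(z-w)\,\pi$. Let $\lambda_z'$ be the product measure with the same marginals as $\lambda_z$. Then $G(\pi)=\int D(\lambda_z\|\lambda'_z)dz$. We have
\begin{equation}\label{factor}
|z-w|^2=(1-\tau)|z-x|^2+\tau|z-y|^2-\tau(1-\tau)|x-y|^2 .
\end{equation}
Hence, for fixed $z$, the function $1/g_{\sigma^2}(z-w)$ is the product of $k(x,y)$, a function of $x$, and a function of $y$.

Multiply both measures by the weight $1_{Q_R}\,\underline g(z)/g_{\sigma^2}(z-w)\le1$. The first becomes $\underline g(z)\pi(Q_R)\pi(\cdot|Q_R)$. The second becomes an element of the cone $\mathcal E_R$. By \eqref{weight}, the homogeneity of $D$ and Lemma \ref{L:pyth},
\[
D(\lambda_z\|\lambda'_z)\ge\underline g(z)\,\pi(Q_R)\,\Delta(\pi(\cdot|Q_R)).
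\]
Integration over $z$ proves the claim.
\end{IEEEproof}

\section{Convergence of the algorithms}\label{S4}
From now on, the constants $C$ may also depend on $\tau$ and on the second moments of $\mu,\nu$. We fix such a constant $C_1$ so that the error term of (F1) is at most $C_1\sqrt s$ on $\Pi(\mu,\nu)$.

\subsection{Iterative Markovian fitting}
We measure the tails of the marginals by
\[
\delta_R:=(\mu+\nu)(|x|>R),\qquad
E_R:=\delta_R\log\frac e{\delta_R}+\int_{|x|>R}|x|^2\,d(\mu+\nu).
\]
Condition (A0) implies that $E_R\to0$ as $R\to\infty$.

\begin{lemma}\label{L:rec}
Let $\delta_R\le1/2$ and $\gamma>0$. There is $s\in(0,1/4]$ such that every $\pi\in\Pi(\mu,\nu)$ satisfies
\[
F_s(\pi)+C_1\sqrt s-J^*\le\frac{H(\pi)}{1+c_R}+c_R(CE_R+\gamma).
\]
\end{lemma}
\begin{IEEEproof}
Assume $H(\pi)<\infty$. Write $\pi=(1-\delta)\pi^0+\delta\pi^1$, where $\pi^0:=\pi(\cdot|Q_R)$ and $\delta\le\delta_R$. By (F2) and Lemma \ref{L:gain},
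\begin{equation}\label{r1}
F_s(\pi)-J^*\le H(\pi)-c_R(1-\delta)\Delta(\pi^0)+Cs .
\end{equation}
Apply Lemma \ref{L:round} to $\pi^*$ and the marginals of $\pi^0$. This gives $J(\pi^0)\le\Delta(\pi^0)+J^*+4\delta R^2/\eps$. Moreover, $\delta_RR^2\le E_R$ and $\delta\,m_2(\pi^1)\le2E_R$. We now use (F4), then (F2) for $\pi^0$ and (F3) for $\pi^1$, and obtain
\begin{equation}\label{r2}
F_s(\pi)-J^*\le(1-\delta)\Delta(\pi^0)+C\big(s+E_R+\delta_R\log(1/s)\big).
\end{equation}
Adding $c_R$ times \eqref{r2} to \eqref{r1} eliminates $\Delta(\pi^0)$. If $\delta_R>0$, take $s=(c_R\delta_R)^2$. Then $\sqrt s\le c_RE_R$, and \eqref{cR} gives $\delta_R\log(1/s)\le CE_R$. If $\delta_R=0$, any sufficiently small $s$ works.
\end{IEEEproof}

\begin{theorem}\label{T:imf}
Assume (A0). In Algorithm \ref{A:imf}, for every $\pi_0$, every $n\ge0$ and every $R$ with $\delta_R\le1/2$,
\begin{equation}\label{rate}
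H(\pi_{n+1})\le C(1+c_R)^{-n}+CE_R .
\end{equation}
In particular, $H(\pi_n)\to0$ uniformly in $\pi_0\in\Pi(\mu,\nu)$. If $\delta_R=0$, then $H(\pi_{n+1})\le(1-c_R)H(\pi_n)$ whenever $H(\pi_n)<\infty$.
\end{theorem}
\begin{IEEEproof}
Properties (F1) and (F3) with $s=1/4$ give $H(\pi_1)\le C$. Property (F1) and Lemma \ref{L:rec} give
\[
H(\pi_{n+1})\le\frac{H(\pi_n)}{1+c_R}+Cc_RE_R,
\]
and iteration yields \eqref{rate}. The last assertion follows from \eqref{descent} and Lemma \ref{L:gain}.
\end{IEEEproof}

For $R=\sigma\sqrt{\log n}$ and large $n$, \eqref{cR} gives $nc_R\ge n^{1/3}$. Therefore
\begin{equation}\label{rate2}
H(\pi_{n+1})\le Ce^{-n^{1/3}/2}+CE_{\sigma\sqrt{\log n}} .
\end{equation}
For sub-Gaussian marginals, this is a polynomial rate at every noise level.

\subsection{Iterative proportional Markovian fitting}
The following condition makes Algorithm \ref{A:ipmf} well defined.
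\begin{description}
\item[(A1)] The marginals of $\pi_0$ have the same null sets as $\mu$ and $\nu$, respectively. In continuous time, each $\pi_n$ has a finite first moment.
\end{description}
The first requirement passes to all iterates, and it provides the densities in the proportional step. The second is the requirement in the definition of $\Gamma$, and no uniformity in $n$ is assumed. It is automatic, for example, for bounded supports, or when $d\mu_0/d\mu$ and $d\nu_0/d\nu$ are bounded away from $0$ and $\infty$.

\begin{theorem}\label{T:ipmf}
Assume (A0) and (A1). For every $\eps>0$, in discrete and in continuous time, Algorithm \ref{A:ipmf} satisfies
\[
\|\pi_n-\pi^*\|\to0 .
\]
If $\mu$ and $\nu$ have bounded supports, the convergence is geometric.
\end{theorem}

The proof is in Appendix \ref{App:ipmf}. It rests on the next two lemmas, which are proved in Appendix \ref{App:two}. We call a family $\mathcal F$ of laws \emph{admissible} if it is tight, $\Gamma$ is defined on it, and each member has first marginal $\mu$ or second marginal $\nu$. The first lemma will force the error in the marginals to vanish.

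\begin{lemma}\label{L:mix}
For every admissible $\mathcal F$ and $a\in(0,1)$, there is $\kappa>0$ with the following property. If $\pi\in\mathcal F$ has marginals $\alpha,\beta$, and $\alpha(A_0),\beta(A_1)\ge a$, then $\Gamma\pi(A_0\times A_1)\ge\kappa$.
\end{lemma}

The second lemma shows that (F1) survives a vanishing error in total variation.

\begin{lemma}\label{L:shadow}
Let $(\pi_n)$ be any admissible sequence, and let $\hat\pi_n\in\Pi(\mu,\nu)$ satisfy $\|\pi_n-\hat\pi_n\|\to0$. Then there are $\hat\pi'_n\in\Pi(\mu,\nu)$ such that $\|\Gamma\pi_n-\hat\pi_n'\|\to0$ and, for each fixed $s$,
\[
J(\hat\pi'_n)\le F_s(\hat\pi_n)+C_1\sqrt s+o(1).
\]
\end{lemma}

\section{Limits of geometric convergence}\label{S5}
\subsection{Strongly log-concave marginals}
A density $e^{-V}$ is $a$-strongly log-concave if $V-a|x|^2/2$ is convex. The next theorem determines when this assumption makes IMF a contraction.

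\begin{theorem}\label{T:thr}
(i) Let $\mu,\nu$ be $a$-strongly log-concave with $a>0$, and let $1/2\in\T$. Then every $\pi\in\Pi(\mu,\nu)$ satisfies
\[
H(\Gamma\pi)\le\frac{2}{1+a\eps}\,H(\pi).
\]
(ii) Let $a\eps<1$ and $\T=[0,1]$. There are nondegenerate $a$-strongly log-concave Gaussian laws $\mu,\nu$ on $\R^2$ such that, for every $n$,
\[
\sup\Big\{\frac{H(\Gamma^n\pi)}{H(\pi)}:\pi\in\Pi(\mu,\nu),\ 0<H(\pi)<\infty\Big\}=1 .
\]
\end{theorem}

See Appendix \ref{App:thr} for the proof. Part (i) is of the same type as the result of \cite{GCD}, and we include it to locate the threshold. Part (ii) excludes every bound $H(\pi_n)\le C\rho^nH(\pi_0)$ with $\rho<1$ below the threshold.

The mechanism is as follows. A small mass travels between the tails of $\mu$ and $\nu$ along a route that the Schr\"odinger bridge almost never visits. It meets almost nothing on the way, so the Markovian projection leaves it in place.

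\subsection{Marginals with a gap}
The same mechanism shows that $\sqrt{\eps\log n}$ is the correct scale in \eqref{rate2}. Let $\omega$ be a law on $[0,\infty)$ with a finite second moment. For $\xi\sim\omega$, let $\pi_0$ be the law of $((\xi,0),(0,\xi))$, and let $\mu,\nu$ be its marginals.

\begin{theorem}\label{T:slow}
Let $1/2\in\T$ and $r\ge\sqrt\eps$. Suppose that $\omega((r/4,r))=0$, and put $m:=\omega([r,\infty))$. Then Algorithm \ref{A:imf} satisfies
\[
\|\pi_n-\pi^*\|\ge m(1-m)-C_\T\,n\,e^{-r^2/(256\eps)},
\]
where $C_\T$ depends only on $\T$.
\end{theorem}

Appendix \ref{App:slow} proves this theorem. If $\omega$ is uniform on $\{0,r\}$, accuracy $1/8$ needs at least $e^{r^2/(256\eps)}/(8C_\T)$ iterations. So the exponential dependence on $R^2/\eps$ in \eqref{cR} cannot be removed. Sinkhorn's algorithm solves the same instance in one round, because $k$ factorizes on the support of $\mu\otimes\nu$.

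Next, let $\omega$ be carried by $0$ and the points $r_j:=4^j\sqrt\eps$, $j\ge3$, with $\omega([r_j,\infty))=e^{-r_j^2/(512\eps)}$. This law is sub-Gaussian. Taking $r=r_j$ and $n=\lfloor1/(4C_\T m)\rfloor$ shows that $\limsup_n n\|\pi_n-\pi^*\|>0$. Hence sub-Gaussian tails alone guarantee no rate faster than polynomial.

\section{Conclusion}
We have derived a recursion for the Markovian projection from two Pythagorean identities. It gives a uniform error bound for IMF and proves the conjectured convergence of IPMF. We have also shown that contraction for strongly log-concave marginals has the threshold $a\eps=1$, and that gaps in the supports can make IMF exponentially slow.

We have not decided the critical case $a\eps=1$, and the constants in the exponents of our upper and lower bounds do not match. Below the threshold, Theorem \ref{T:thr} rules out contraction, but it leaves open a bound $H(\pi_n)\le Ce^{-cn}$ for a fixed pair of strongly log-concave marginals. In that case we have proved only the polynomial rate \eqref{rate2}.

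\appendices

\section{Proof of Lemma \ref{L:sur}}\label{App:sur}
\noindent{\bf Step 1 (discrete time):}
Let $\alpha,\beta$ be the marginals of $\pi$, and put $k_i:=g_{\eps(t_{i+1}-t_i)}$. Consider the finite measure
\[
\Lambda:=\frac1{g_\eps(0)}\prod_{i=0}^Nk_i(z_{i+1}-z_i)\;\alpha(dz_0)\,dz_1\cdots dz_N\,\beta(dz_{N+1}).
\]
Its endpoint marginal is $k\cdot(\alpha\otimes\beta)$, and its bridges are Brownian. Independently of $s$, define $F_s(\pi):=\E_M\log(dM/d\Lambda)$. The logarithm is a sum of integrable functions of consecutive pairs. Hence its expectations under $M$ and $P^\pi$ agree, and
\[
F_s(\pi)=-\sum_{i=0}^{N-1}h(X_{t_{i+1}}|X_{t_i})+I(X_{t_N};Y)-\sum_{i=0}^N\E\log k_i(X_{t_{i+1}}-X_{t_i})+\log g_\eps(0).
\]
Data processing gives $F_s(\pi)\ge J(\Gamma\pi)\ge0$, which proves (F1). With $P^\pi$ restricted to $\T$,
\[
J(\pi)=\E\log\frac{dP^\pi}{d\Lambda}=D(P^\pi\|M)+F_s(\pi).
\]
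Under $M$ the endpoints are independent given $X_\tau$. Thus $D(P^\pi\|M)\ge G(\pi)$, which proves (F2).

Each conditional entropy is bounded below by a constant, as we see by conditioning also on $(X,Y)$. Moreover, $I(X_{t_N};Y)\le I(X_{t_N};X,Y)\le Cm_2(\pi)$. These bounds give (F3). Conditioning on the label of the mixture gives (F4).

\noindent{\bf Step 2 (continuous time, (F1), (F3) and (F4)):}
For $s\le u<1$, put
\[
\Phi(u):=\frac1{2\eps}\int_s^u\E|v_t(X_t)|^2dt+h(X_u),\qquad F_s(\pi):=\Phi(1-s)+\log g_{\eps(1-2s)}(0).
\]
For $s\le u<u'<1$, compare $M$ with Brownian motion by Proposition \ref{P:gir}(i). This yields
\begin{equation}\label{energy}
\frac1{2\eps}\int_u^{u'}\E|v_t(X_t)|^2dt\ge-h_M(X_{u'}|X_u)-\E_M\log g_{\eps(u'-u)}(X_{u'}-X_u).
\end{equation}
The choice $(u,u')=(s,1-s)$ gives
\[
F_s(\pi)\ge I_M(X_s;X_{1-s})+\frac{\E_M|X_{1-s}-X_s|^2}{2\eps}\ge0.
\]
We also have
\begin{equation}\label{vL2}
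\|v_t(X_t)\|_{L^2}\le\|b_t\|_{L^2}\le\sqrt{2m_2(\pi)}+\sqrt{\eps d/(1-t)} .
\end{equation}
So, under $M$, an increment over a time at most $s$ has $L^2$ norm at most $C\sqrt{s(1+m_2(\pi))}$. Together with the Markov property, this shows that for $0\le s'\le s$,
\begin{equation}\label{F1plus}
I_M(X_{s'};X_{1-s'})+\frac{\E_M|X_{1-s'}-X_{s'}|^2}{2\eps}\le F_s(\pi)+C\sqrt s\,(1+m_2(\pi)).
\end{equation}
The case $s'=0$ is (F1), and we use the same constant in both statements. Property (F3) follows from \eqref{vL2} and $h(X_{1-s})\le C(1+m_2(\pi))$. Conditioning on the label of a mixture does not decrease $\E|v_t|^2$, and it decreases $h(X_{1-s})$ by at most $h_2(\delta)$. This proves (F4).

\noindent{\bf Step 3 (continuous time, (F2)):}
The right side of \eqref{energy} equals
\[
h(X_u)-h(X_{u'})+\big[-h_M(X_u|X_{u'})-\E_M\log g_{\eps(u'-u)}(X_u-X_{u'})\big].
\]
The bracket is a conditional divergence, so $\Phi$ is nondecreasing.

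Given $X$, the process is a mixture of bridges with drift $\bar b_t:=\E[b_t|X,X_t]$ in its own filtration. Also, $\E|\bar b_t|^2=\E|v_t|^2+\E|\bar b_t-v_t|^2$. For $u>\max(\tau,1-s)$, Proposition \ref{P:gir}(ii) on $[0,u]$ therefore gives
\begin{equation}\label{Phi}
\Phi(1-s)+\frac1{2\eps}\int_\tau^u\E|\bar b_t-v_t|^2dt\le I(X;X_u)+\frac{\E|X_u-X|^2}{2\eps u}-\log g_{\eps u}(0).
\end{equation}
Furthermore,
\[
I(X;X_u)\le I(X;Y)+I(X;X_u|Y)\le I(X;Y)+\frac{(1-u)\E|X|^2}{2\eps u}.
\]
Thus the upper limit of the right side of \eqref{Phi} as $u\to1$ is at most $J(\pi)-\log g_\eps(0)$.

Apply Proposition \ref{P:gir}(i) on $[\tau,u]$, conditionally on $(X,X_\tau)$, and let $u\to1$. By the lower semicontinuity of $D$,
\[
G(\pi)\le\E\,D\big(P^\pi_{X_1|X,X_\tau}\big\|M_{X_1|X_\tau}\big)\le\frac1{2\eps}\int_\tau^1\E|\bar b_t-v_t|^2dt .
\]
Hence $F_s(\pi)+G(\pi)\le J(\pi)-\frac d2\log(1-2s)$, which proves (F2). \hfill$\blacksquare$

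\section{Proofs of Lemmas \ref{L:mix} and \ref{L:shadow}}\label{App:two}
In this appendix, the constants may depend on the admissible family.

\subsection{Discrete time}
For Lemma \ref{L:mix}, choose $R$ with $\pi(Q_R)\ge1-a/2$ for all $\pi\in\mathcal F$. Let $p$ denote densities under $P^\pi$ at the interior grid times. In particular, $p(A_0,z_1)$ is the density of $X_{t_1}$ on the event $X\in A_0$, and $p(z_N,A_1)$ is defined likewise. Then
\[
\Gamma\pi(A_0\times A_1)=\int\frac{p(A_0,z_1)\prod_{i=1}^{N-1}p(z_i,z_{i+1})\,p(z_N,A_1)}{\prod_{i=1}^Np(z_i)}\,dz_1\cdots dz_N.
\]
The denominator is bounded above. When all $|z_i|\le1$, the contribution of $Q_R$ bounds each factor of the numerator below by a positive constant. This proves Lemma \ref{L:mix}.

For Lemma \ref{L:shadow}, compare the chains $M^\pi$ and $M^{\pi'}$. Their first pair laws are within distance $\|\pi-\pi'\|$. At each of the $N$ later transitions, the distance between the two kernels, averaged over the current state of the first chain, is at most $2\|\pi-\pi'\|$. Hence
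\[
\|\Gamma\pi-\Gamma\pi'\|\le(2N+1)\|\pi-\pi'\|,
\]
and we may take $\hat\pi_n':=\Gamma\hat\pi_n$.

\subsection{Local bounds on the drift}
Let $\mathcal F$ be admissible, and let $(t,z)$ range over a compact subset of $(0,1)\times\R^d$. By tightness, the denominator of \eqref{drift} is bounded below. Since $t|y|\le|z-w|+|z|+|x|$, the integrand of the numerator is bounded in norm by $C(1+\min(|x|,|y|))$. This bound is uniformly integrable over $\mathcal F$, because one marginal is always exact. So, on this compact set, the following hold.
\begin{description}
\item[(V1)] The drifts $v^\pi$, $\pi\in\mathcal F$, are uniformly bounded.
\item[(V2)] If $\pi_n,\hat\pi_n\in\mathcal F$ and $\|\pi_n-\hat\pi_n\|\to0$, then $v^{\pi_n}-v^{\hat\pi_n}\to0$ uniformly.
\end{description}

\subsection{Lemma \ref{L:mix} in continuous time}
Define
\[
A_0':=\{z:M(X_0\in A_0|X_{1/3}=z)\ge a/2\},\qquad
A_1':=\{z:M(X_1\in A_1|X_{2/3}=z)\ge a/2\}.
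\]
Each has probability at least $a/2$ at its own time. By tightness, we may intersect them with a fixed ball and keep probability at least $a/4$. The density of $X_{2/3}$ is bounded, so the volume of $A_1'$ is bounded below.

Consequently there are $c,L>0$, depending only on $\mathcal F$, $a$ and $\eps$, with the following property. A Brownian motion of variance $\eps$ started in $A_0'$ at time $1/3$ is in $A'_1$ at time $2/3$, without having left the ball of radius $L$, with probability at least $c$.

By (V1) and Proposition \ref{P:gir}(i), the stopped Brownian motion has bounded divergence from the stopped diffusion with drift $v$. By \eqref{binary}, the same event has probability at least some $c'>0$ for that diffusion. The Markov property now gives $\Gamma\pi(A_0\times A_1)\ge(a/2)^2(a/4)c'$. \hfill$\blacksquare$

\subsection{Lemma \ref{L:shadow} in continuous time}
Write $M_n:=M^{\pi_n}$ and $\hat M_n:=M^{\hat\pi_n}$. The union of the two sequences is admissible.

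\noindent{\bf Step 1:}
Fix $s$. The laws of $X_s$ under $M_n$ and $\hat M_n$ are within distance $\|\pi_n-\hat\pi_n\|$. Stop both processes on $[s,1-s]$ when they leave the ball of radius $L$. By (V2), Proposition \ref{P:gir}(i) and Pinsker's inequality, the distance between the stopped laws tends to $0$. By \eqref{vL2}, $\E_{\hat M_n}\sup_t|X_t|\le C$, so the exit probability under $\hat M_n$ is at most $C/L$. Hence the distance between the two laws of $(X_s,X_{1-s})$ tends to $0$. Choose $s_n\to0$ so slowly that this remains true with $s=s_n$.

\noindent{\bf Step 2:}
We show that $X_{s_n}-X_0$ and $X_1-X_{1-s_n}$ tend to $0$ in $M_n$-probability. Let $\phi$ be as in Lemma \ref{L:flux}, with support in the ball of radius $L$. Under $P^{\pi_n}$, the time spent in this ball is at most $2(L+\sqrt\eps\sup_t|B_t|)/|Y-X|$. On either of the two intervals, the bound of Lemma \ref{L:flux} is therefore at most
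\[
C_\phi\Big(\sqrt{s_n}+\E\min\big\{s_n|Y-X|,\ 2L+2\sqrt\eps\sup_t|B_t|\big\}\Big).
\]
This tends to $0$ by tightness. Finitely many such functions $\phi$ provide affine coordinates on any given ball, and the one-time laws are tight. The claim follows.

\noindent{\bf Step 3:}
Draw $(X_{s_n},X_{1-s_n})$ from $\hat M_n$. Then draw $X_0$ given $X_{s_n}$, and $X_1$ given $X_{1-s_n}$, independently from the kernels of $M_n$. By Step 1 and the Markov property, the law of these four variables is within $o(1)$ of their law under $M_n$.

Apply Lemma \ref{L:round} to $(X_0,X_1)$ with targets $\mu,\nu$, and let $\hat\pi'_n$ be the law of the output $(X',Y')$. Then $\|\hat\pi_n'-\Gamma\pi_n\|\to0$. Data processing gives
\[
I(X';Y')\le I_{\hat M_n}(X_{s_n};X_{1-s_n}).
\]
By Step 2, $|X'-Y'|-|X_{1-s_n}-X_{s_n}|\to0$ in probability. The variables $|X'-Y'|^2$ are uniformly integrable by (A0). Truncation thus gives
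\[
\E|X'-Y'|^2\le\E_{\hat M_n}|X_{1-s_n}-X_{s_n}|^2+o(1).
\]
Now \eqref{F1plus} with $s'=s_n$ completes the proof. \hfill$\blacksquare$

\section{Proof of Theorem \ref{T:ipmf}}\label{App:ipmf}
For $n\ge1$, one marginal of $\pi_n$ is exact. Let $\chi_n$ be the distance of the other one from its target. Then $\|\pi_{n+1}-\Gamma\pi_n\|=\chi_n$.

\noindent{\bf Step 1:}
We show that $(\pi_n)_{n\ge1}$ is admissible, using the data processing argument known for Sinkhorn's algorithm \cite{Nutz}. For even $n\ge2$, the backward kernel of $\Gamma\pi_n$ maps the pair $(\nu,\nu_n)$ to $(\mu_{n+1},\mu)$. For odd $n$, its forward kernel maps $(\mu,\mu_n)$ to $(\nu_{n+1},\nu)$. Hence $\chi_n$ is nonincreasing.

Let $\alpha$ be the inexact marginal and $\alpha^*$ its target. For each $L\ge1$, the same argument shows that the total mass of
\begin{equation}\label{hockey}
(\alpha-L\alpha^*)_++(\alpha^*-L\alpha)_+
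\end{equation}
is nonincreasing in $n$. At $n=1$ it tends to $0$ as $L\to\infty$, by (A1). So it does uniformly in $n$, and $(\pi_n)$ is tight.

\noindent{\bf Step 2:}
We show that $\chi_n\to0$. Suppose that $\chi_n\downarrow\chi>0$. For even $n\ge2$, put $r:=d\nu/d\nu_n$. Both $(r-1)_+$ and $(1-r)_+$ have $\nu_n$-integral $\chi_n$. Let
\[
A_-:=\{r\le1-\chi/2\},\qquad A_+:=\{r\ge1+\chi/2\}.
\]
Then $\nu_n(A_-)\ge\chi/2$. If $L$ makes the mass in \eqref{hockey} at most $\chi/4$, then also $\nu_n(A_+)\ge\chi/(4L)$.

With $A:=\{d\mu_{n+1}/d\mu\ge1\}$, we have
\[
\chi_{n+1}=\int_{A\times\R^d}(r(y)-1)\,d\Gamma\pi_n=\int_{A^c\times\R^d}(1-r(y))\,d\Gamma\pi_n .
\]
It follows that
\[
\chi_{n+1}\le\chi_n-\frac\chi2\max\big\{\Gamma\pi_n(A\times A_-),\ \Gamma\pi_n(A^c\times A_+)\big\}.
\]
One of $A,A^c$ has $\mu$-measure at least $1/2$. By Lemma \ref{L:mix}, the maximum is bounded below independently of $n$. This contradicts $\chi_n\ge0$.

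\noindent{\bf Step 3:}
For each $j\ge0$, we construct $\hat\pi_n^j\in\Pi(\mu,\nu)$ with $\|\pi_{n+j}-\hat\pi^j_n\|\to0$ as $n\to\infty$. For $j=0$, use Lemma \ref{L:round}. To pass from $j$ to $j+1$, apply Lemma \ref{L:shadow} and recall that $\|\pi_{n+j+1}-\Gamma\pi_{n+j}\|\to0$.

Put $H_j:=\limsup_nH(\hat\pi^j_n)$. Lemma \ref{L:shadow} and (F3) give $H_1\le C$. Lemmas \ref{L:shadow} and \ref{L:rec} give
\[
H_{j+1}\le\frac{H_j}{1+c_R}+Cc_RE_R .
\]
By Pinsker's inequality,
\[
2\limsup_n\|\pi_n-\pi^*\|^2\le H_{j+1}\le C(1+c_R)^{-j}+CE_R .
\]
Let $j\to\infty$ and then $R\to\infty$. This proves the convergence.

\noindent{\bf Step 4:}
Finally, assume $\delta_R=0$, so that all iterates are carried by $Q_R$. In this step, constants may depend on $R$. We claim that, under $M^{\pi_n}$, the laws of $X_1$ given any two values of $X_0$ are within distance $1-c$ for a fixed $c>0$.

In discrete time, the law of $X_{t_1}$ given $X_0$ dominates a fixed nonzero measure. In continuous time, given $X_0=x$, consider $X_t/(1-t)-(1-2t)x$ on $[0,1/2]$. This process starts at $0$, has a deterministic diffusion coefficient, and has bounded drift by \eqref{drift}. By Girsanov's theorem, a fixed Gaussian law has bounded divergence from the law of $X_{1/2}$ given $X_0=x$. For any set, apply \eqref{binary} to that set or to its complement, whichever has Gaussian measure at least $1/2$. This proves the claim. Hence $\chi_{n+1}\le(1-c)\chi_n$ for odd $n$, and $\chi_n$ decays geometrically.

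Let $n$ be so large that $\chi_n\le1/2$. Write the common part of $\pi_{n+1}$ and $\Gamma\pi_n$ as $(1-\chi_n)\pi^0$. Conditioning on the label of this part gives
\[
(1-\chi_n)J(\pi^0)\le J(\Gamma\pi_n)+h_2(\chi_n).
\]
Lemmas \ref{L:gain} and \ref{L:round} give
\[
J(\pi^0)-G(\pi^0)\le(1-c_R)J(\pi^0)+c_RJ^*+C\chi_n.
\]
Now apply (F1)--(F4) to $\pi_{n+1}$ with $s=\chi_n^2$, or with $s\to0$ if $\chi_n=0$. We obtain
\[
J(\Gamma\pi_{n+1})-J^*\le(1-c_R)\big(J(\Gamma\pi_n)-J^*\big)+C\chi_n\log(e/\chi_n).
\]
So $(J(\Gamma\pi_n)-J^*)_+$ decays geometrically. Lemma \ref{L:round} and Pinsker's inequality transfer this to $\|\Gamma\pi_n-\pi^*\|$, and hence to $\|\pi_{n+1}-\pi^*\|$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{T:thr}}\label{App:thr}
\subsection{Part (i)}
Assume $H(\pi)<\infty$. Take $\tau=1/2$ and $Z:=X_{1/2}$. For a tuple $U$ of variables, let $D_U$ be the divergence between its laws under $P^\pi$ and $P^{\pi^*}$. By Proposition \ref{P:sb} and \eqref{factor}, $X$ and $Y$ are independent given $Z$ under $P^{\pi^*}$. The chain rule and \eqref{descent} give
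\[
H(\Gamma\pi)\le H(\pi)-G(\pi)=D_{XZ}+D_{YZ}-D_Z .
\]
The marginal constraint in Proposition \ref{P:sb} shows that $\pi^*(dy|x)\propto e^{\langle x,y\rangle/\eps-\psi(y)}\nu(dy)$, where $\psi$ is a log-Laplace transform and hence convex. Thus $\pi^*(\cdot|x)$ is $a$-strongly log-concave.

Every $a$-strongly log-concave law $\beta$ and every law $\alpha$ satisfy
\[
D(\alpha*g_t\|\beta*g_t)\le\frac{D(\alpha\|\beta)}{1+at}.
\]
This is the forward-step estimate of \cite{CCSW}. Given $X=x$, the variable $2Z-x$ is $Y$ plus independent Gaussian noise of variance $\eps$. The law of $X$ is $\mu$ under both measures, so $D_{XZ}\le H(\pi)/(1+a\eps)$. The same bound holds for $D_{YZ}$, and (i) follows.

\subsection{Part (ii)}
\noindent{\bf Step 1:}
By scaling, assume $a=1$. Choose $\eta>0$ with $2\eta+\eps<1$. Let $\mu,\nu$ be the laws of
\[
X=(\xi_1,\eta\xi_2),\qquad Y=(\eta\zeta_1,\zeta_2),
\]
where $\xi,\zeta$ are standard Gaussian vectors in $\R^2$. Then $\langle X,Y\rangle=\eta\langle\xi,\zeta\rangle$. By Proposition \ref{P:sb}, $\pi^*$ makes $(\xi,\zeta)$ jointly Gaussian with cross-covariance $\rho\,\mathrm{Id}$, where $\rho\in(0,1)$ solves $\rho/(1-\rho^2)=\eta/\eps$. Put
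\[
p:=\frac{(1,\eta)}{\sqrt{1+\eta^2}},\qquad q:=\frac{(\eta,1)}{\sqrt{1+\eta^2}},\qquad S(z):=\frac{z_1+z_2}{\sqrt{1+\eta^2}} .
\]
Then $S(X)=\langle p,\xi\rangle$ and $S(Y)=\langle q,\zeta\rangle$. Since $\langle p,q\rangle\le2\eta$, under $P^{\pi^*}$ we have
\begin{equation}\label{var}
\operatorname{Var}S(X_t)\le1-2t(1-t)(1-2\eta-\eps).
\end{equation}

All asymptotic statements below refer to $r\to\infty$. Define
\begin{gather*}
m:=\mu(S>r)=\nu(S>r)=e^{-(1/2+o(1))r^2},\qquad\ell:=\frac{1-\rho\langle p,q\rangle}{1-\rho^2}-\frac12>0,\\
N_\theta:=\{|\xi-rp|\le\theta r,\ |\zeta-rq|\le\theta r\}.
\end{gather*}
The Gaussian density gives $\pi^*(N_\theta)\le m\,e^{-(\ell-O(\theta)-o(1))r^2}$. Call a family $\pi_r\in\Pi(\mu,\nu)$ \emph{persistent} if it satisfies the following conditions.
\begin{description}
\item[(P1)] $H(\pi_r)\le(\ell+o(1))mr^2$.
\item[(P2)] $\pi_r(N_\theta)\ge(1-o(1))m$ for every $\theta>0$.
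\end{description}
We show that persistent families satisfy $H(\pi_r)\sim\ell mr^2$, that one exists, and that $\Gamma$ preserves persistence. These three facts prove (ii).

\noindent{\bf Step 2:}
Let $(\pi_r)$ be persistent and let $\theta$ be small. By Jensen's inequality and (P2), the set $N_\theta$ contributes at least
\[
(\ell-O(\theta)-o(1))\,r^2\,\pi_r(N_\theta)
\]
to the nonnegative integral that defines $D(\pi_r\|\pi^*)$. Hence $H(\pi_r)\sim\ell mr^2$ and $\pi_r(N_\theta)=O(m)$.

It also follows that the complement of $N_\theta$ contributes at most $(O(\theta)+o(1))mr^2$. This complement grows as $\theta$ decreases, so its contribution is in fact $o(mr^2)$ for each fixed $\theta$. Where $d\pi_r/d\pi^*>e^{cr^2}$, each unit of $\pi_r$-mass contributes at least $cr^2-1$. Therefore, for all $c,\theta>0$,
\begin{equation}\label{decomp}
\pi_r\le e^{cr^2}\pi^*+1_{N_\theta}\pi_r+\lambda_r,
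\end{equation}
where $\lambda_r$ is a measure of total mass $o(m)$.

\noindent{\bf Step 3:}
Let $\mu^+,\nu^+$ be $\mu,\nu$ conditioned on $S>r$, and let $\mu^-,\nu^-$ be the laws conditioned on $S\le r$. Put
\[
\pi^-:=\pi^*_{\mu^-,\nu^-},\qquad\pi_r:=(1-m)\pi^-+m\,\mu^+\otimes\nu^+ .
\]
Under $\mu^+\otimes\nu^+$, we have $(\xi,\zeta)/r\to(p,q)$ in $L^2$. This gives (P2), and it also gives $D(\mu^+\otimes\nu^+\|\pi^*)=(\ell+\frac12+o(1))r^2$. The two components are mutually singular, so
\[
H(\pi_r)=(1-m)D(\pi^-\|\pi^*)+mD(\mu^+\otimes\nu^+\|\pi^*)-h_2(m).
\]
As $h_2(m)\sim mr^2/2$, (P1) will follow from $D(\pi^-\|\pi^*)=O(m)$.

By Proposition \ref{P:sb}, $d\pi^-/d\pi^*=u_1(\xi)u_2(\zeta)$, with $\log u_1\in L^1(\mu^-)$ and $\log u_2\in L^1(\nu^-)$. Borell's reverse hypercontractive inequality \cite{Borell} states that nonnegative functions of $\rho$-correlated standard Gaussian vectors satisfy $\E[u_1(\xi)u_2(\zeta)]\ge\|u_1\|_{1-\rho}\|u_2\|_{1-\rho}$. Here the left side equals $1$. The variational formula for $D$, used as in \cite{BN}, gives
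\[
D(\pi^-\|\pi^*)=\int\log u_1\,d\mu^-+\int\log u_2\,d\nu^-\le\frac{D(\mu^-\|\mu)+D(\nu^-\|\nu)}{1-\rho}=O(m).
\]
So $(\pi_r)$ is persistent.

\noindent{\bf Step 4:}
Let $(\pi_r)$ be any persistent family, and put $M:=M^{\pi_r}$. By \eqref{descent}, $\Gamma\pi_r$ satisfies (P1). To prove (P2), fix a small $\theta>0$.

The sub-Gaussian Orlicz norm of $b_t$ is at most $C/\sqrt{1-t}$, uniformly on $\Pi(\mu,\nu)$. Conditional expectation does not increase this norm, so the same bound holds for $v_t(X_t)$. Under $M$, the increments $S(X_s)-S(X_0)$ and $S(X_1)-S(X_{1-s})$ thus have sub-Gaussian norm at most $C\sqrt s$. Fix $s\in(0,1/2)$ so small that each exceeds $\theta r$ in absolute value with probability $o(m)$.

By \eqref{var}, there are $\theta_1\in(0,\theta)$ and $c>0$ such that
\[
P^{\pi^*}\big(S(X_t)\ge(1-3\theta_1)r\big)\le e^{-(1/2+2c)r^2}\qquad(s\le t\le1-s).
\]
Let $U:=\{z:1-3\theta_1\le S(z)/r\le1-2\theta_1\}$. On $N_{\theta_1}$ we have $S((1-t)X+tY)\ge(1-\theta_1)r$. Hence, given endpoints in $N_{\theta_1}$, the probability of $S(X_t)\le(1-2\theta_1)r$ is $o(1)$. Together with \eqref{decomp} and $\pi_r(N_{\theta_1})=O(m)$, this shows that
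\[
P^{\pi_r}(X_t\in U)=o(m),\qquad\E[|b_t|1_{X_t\in U}]=o(mr),
\]
uniformly in $t\in[s,1-s]$. For the second estimate, we used that $\E[|b_t|1_A]\le Cx\sqrt{\log(e/x)}$ for every event $A$ of probability $x$.

Let $\phi:=\phi_0(S/r)$, where $\phi_0:\R\to[0,1]$ is smooth, vanishes below $1-3\theta_1$, and equals $1$ above $1-2\theta_1$. The first and second derivatives of $\phi$ are $O(1/r)$ and are supported in $U$. Lemma \ref{L:flux} gives
\[
\E_M(\phi(X_{1-s})-\phi(X_s))^2=o(m).
\]
By (P2), $\phi(X_s)=1$ with probability at least $(1-o(1))m$. So, with $M$-probability at least $(1-o(1))m$, both $S(X_s)$ and $S(X_{1-s})$ exceed $(1-3\theta)r$.

After removing probability $o(m)$ from this event, the endpoints satisfy
\[
\langle p,\xi\rangle,\ \langle q,\zeta\rangle\ge(1-4\theta)r,\qquad|\xi|,|\zeta|\le(1+\theta)r .
\]
These inequalities place them in $N_{\sqrt{10\theta+\theta^2}}$. As $\theta$ is arbitrary, $\Gamma\pi_r$ satisfies (P2). \hfill$\blacksquare$

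\section{Proof of Theorem \ref{T:slow}}\label{App:slow}
Write $X=(\xi,0)$ and $Y=(0,\zeta)$. Since $\langle X,Y\rangle=0$, we have $\pi^*=\mu\otimes\nu$. The event $A:=\{\xi\ge r,\ \zeta\ge r\}$ has probability $m$ under $\pi_0$ and $m^2$ under $\pi^*$. With $\kappa:=e^{-r^2/(256\eps)}$, it is enough to show that
\begin{equation}\label{slowstep}
|\Gamma\pi(A)-\pi(A)|\le C_\T\,\kappa\qquad\text{for all }\pi\in\Pi(\mu,\nu).
\end{equation}

Consider the coordinate $i=1$ for $t\le1/2$, and the coordinate $i=2$ for $t\ge1/2$. Under $P^\pi$, the noiseless part of $X_t^{(i)}$ is $(1-t)\xi$ or $t\zeta$, respectively. It is at least $r/2$ if the corresponding endpoint is at least $r$, and at most $r/4$ otherwise. The noise has variance at most $\eps/4$, so its absolute value reaches $r/16$ with probability at most $2\kappa^2$. Define the labels $L_t^i:=1\{X_t^{(i)}\ge3r/8\}$. Then
\[
|\pi(A)-P^\pi(L^1_{1/2}=L^2_{1/2}=1)|\le4\kappa^2 .
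\]
The law of $X_{1/2}$ is the same under $M^\pi$ and $P^\pi$. So \eqref{slowstep} follows once we show that, under $M^\pi$, each of the events $L^1_0\ne L^1_{1/2}$ and $L^2_{1/2}\ne L^2_1$ has probability $O(\kappa)$.

In discrete time, a label changes between two consecutive times with probability at most $4\kappa^2$, because the pair laws are those of $P^\pi$. A union bound completes this case.

In continuous time, put $\phi(z):=\phi_0(z_i/r)$. Here $\phi_0$ is a fixed smooth function that vanishes below $5/16$, equals $1$ above $7/16$, increases strictly in between, and satisfies $\phi_0(3/8)=1/2$. The derivatives of $\phi$ at $X_t$ vanish outside an event of probability $2\kappa^2$. On that event,
\[
|b^{(i)}_t|\le2r+\frac{2\sqrt\eps\,|B_t^{(i)}|}{1-t}.
\]
By the Cauchy--Schwarz inequality and $r\ge\sqrt\eps$, the integrand in Lemma \ref{L:flux} is $O(\kappa/\sqrt{1-t})$. Hence the increment of $\phi(X_t)$ over the relevant half interval has mean square $O(\kappa)$. At the endpoint, $\phi$ equals $0$ or $1$, so a change of label forces an increment of size at least $1/2$. Chebyshev's inequality completes the proof. \hfill$\blacksquare$

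\end{document}
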